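\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1).}}

\begin{document}

\title[Estimating the division rate of a branching diffusion]{Minimax and efficient estimation of the division rate of a branching diffusion observed at birth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cells carry a trait that follows a reflected diffusion, and divide at a rate $B$ that depends on this trait. Only the traits at birth are recorded, on a finite part of the genealogical tree. Hoffmann and Marguet estimated $B$ within totally ordered parametric families, under conditions on the mixing rate and on the Fisher information. We show that $B$ is identifiable among all positive continuous functions. If $N_2$ mothers have two observed daughters and $N_1$ have one, the pointwise minimax rate over an $s$-H\"older ball is $\min\{N_2^{-s/(2s+1)},N_1^{-s/(2s+3)}\}$. An explicit estimator attains it, and adapts to $s$ at a logarithmic cost. In parametric families, we prove that the maximum likelihood estimator is efficient in any dimension, on any tree and for any fragmentation law, without the three conditions above.
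\end{abstract}

\maketitle

{\small\noindent\textbf{Mathematics Subject Classification (2020)}: 62G05, 62M05, 60J60, 60J80.\\
\textbf{Keywords}: Branching diffusions, bifurcating Markov chains, Green function, minimax estimation, local asymptotic normality.}

\section{Introduction}

\subsection{Motivation}

The rate at which a cell divides, as a function of its size or of its parasite load, has to be inferred from lineage data. When the trait moves deterministically between divisions, there is a well developed nonparametric theory: see Doumic {\it et al.} \cite{DHKR}, Bitseki Penda {\it et al.} \cite{BHO} and the survey \cite{DH}. When the trait is a diffusion, H\"opfner {\it et al.} \cite{HHL} estimate the rate from continuously observed trajectories. Hoffmann and Marguet \cite{HM} considered a much poorer record, which contains neither trajectories nor lifetimes. We return to their problem, in the model they use for estimating the division rate.

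The trait of a cell born with trait $x\in[0,1]$ follows
$$d\phi_x(t)=r(\phi_x(t))dt+\sigma(\phi_x(t))dW_t+d\ell_t,\qquad \phi_x(0)=x,$$
where $W$ is a Brownian motion and $\ell$ reflects the path at $0$ and $1$. Any interval $[0,L]$ reduces to this one by scaling. The cell divides at rate $B(\phi_x(t))$. If its trait at division is $Z$, its daughters start from $\theta Z$ and $(1-\theta)Z$, where $\theta$ is an independent variable with law $\kappa$. They then evolve independently. As in \cite{HM}, the triplet $(r,\sigma,\kappa)$ is known and $B$ is the unknown.

\subsection{Statistical setting}\label{sec:setting}

Cells are labelled by $\mathbb T=\bigcup_{k\ge0}\{0,1\}^k$. We write $|u|$ for the generation of $u$ and $u^-$ for its mother. Its traits at birth and at division are $X_u$ and $Z_u$, so that $X_{u0}=\theta_uZ_u$ and $X_{u1}=(1-\theta_u)Z_u$. The law $\mu$ of $X_\emptyset$ is arbitrary and is held fixed when $B$ varies. We observe
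$$(X_u)_{u\in\U},$$
where $\U\subset\mathbb T$ is a {\it tree}: a finite deterministic set that contains the ancestors of its elements. Nothing is assumed about its shape.

Let $\V$ be the set of cells with at least one daughter in $\U$. The {\it type} $\tau(u)$ of $u\in\V$ is $*$ if both daughters are observed, and $j\in\{0,1\}$ if only $uj$ is observed. Let $\V_\tau$ be the set of mothers of type $\tau$, and
$$N_1=|\V_0|+|\V_1|,\qquad N_2=|\V_*|,\qquad N=N_1+N_2.$$
A single lineage has $N_2=0$ and a full tree has $N_1=0$. For $u\in\V$, let $Y_u$ be the sum of the traits at birth of the observed daughters of $u$. Given $X_u$, it is distributed as $\xi_{\tau(u)}Z_u$, with an independent factor
$$\xi_0=\theta,\qquad \xi_1=1-\theta,\qquad \xi_*=1.$$
The family $(X_u)$ is a bifurcating Markov chain in the sense of Guyon \cite{Guyon}. We denote by $\mathcal P_j$ the transition from $X_u$ to $X_{uj}$. The mean transition $\mathcal Q=(\mathcal P_0+\mathcal P_1)/2$ has density $q_B$ and invariant density $\nu_B$.

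\subsection{Main results}

To our knowledge, the best available result on $B$ in this model is \cite[Theorem 22]{HM} (we use the arXiv numbering). It states the asymptotic normality of a maximiser of $\prod_u q_{B_\vartheta}(X_{u^-},X_u)$ over a smooth parametric family. Its hypotheses include the following.
\begin{itemize}
\item[(a)] The family is {\it orderly}: of any two members, one lies everywhere below the other.
\item[(b)] The chain $\mathcal Q$ converges to equilibrium at a geometric rate $\rho\le1/2$.
\item[(c)] The Fisher information is nonsingular. This is verified there in one example, with constant coefficients.
\item[(d)] The generations of $\U$ grow regularly, and $\kappa$ has a density bounded below on its support $[\varepsilon,1-\varepsilon]$.
\end{itemize}
Condition (a) confines the result to one parameter. Indeed, $B\mapsto\int B$ is one-to-one on an orderly family, and no open subset of $\R^d$, $d\ge2$, injects continuously into $\R$.

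We remove (a)--(d), and then the parametric assumption itself.
\begin{itemize}
\item[i)] The transition from any two distinct traits determines $B$, and the linearised map is injective too (Theorem \ref{thm:ident}).
\item[ii)] We find the minimax rate for estimating $B(y_0)$ on every tree, with matching upper and lower bounds (Theorem \ref{thm:np}). Here $\kappa$ is as in (d), with bounded variation.
\item[iii)] In parametric families, the experiment is locally asymptotically normal and the exact maximum likelihood estimator is efficient (Theorem \ref{thm:mle}). None of (a)--(d) is assumed.
\end{itemize}
We also obtain nearly parametric rates for $q_B$ and $\nu_B$ (Corollary \ref{cor:q}), and we show that the covariance in \cite[Theorem 22]{HM} needs an additional term when sisters are observed (Proposition \ref{prop:contrast}).

Our starting point is that the density of $Z$ equals $B$ times an occupation density, and that the latter is a linear functional of the law of $Z$, up to an additive constant. This fact is known from the construction of diffusions with a prescribed law at an exponential time, see Cox {\it et al.} \cite{CHO}. Klimmek \cite{Klimmek} showed that, for one starting point, the constant is free. We show that random starting points determine it, and that it can be estimated at an almost parametric rate. For related inverse problems, see Gobet {\it et al.} \cite{GHR} on low frequency data, and Nickl and Seizilles \cite{NS}, who recover the diffusivity from killing positions when the killing rate is known.

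Condition (b) disappears for another reason. Empirical means on a full tree do slow down when the chain mixes slowly, see Bitseki Penda and Delmas \cite{BD}. But the fluctuations of our estimators are martingales, and we need from the $X_u$ only a law of large numbers, with no rate.

\subsection{Organisation of the paper}

Section \ref{sec:model} describes the transitions and gives a law of large numbers on arbitrary trees. The statistical results are stated in Section \ref{sec:stat} and proved in Section \ref{sec:proofs}. The Appendix inverts the fragmentation step.

\section{The cell division model and its Green function}\label{sec:model}

\subsection{Assumptions and transition densities}

\subsubsection*{Coefficients}
The first assumption is in force throughout.

\begin{assumption}\label{ass:basic}
The functions $r,\sigma$ are bounded and measurable, $\inf\sigma>0$, and $\kappa$ is a probability measure on $(0,1)$. The division rate belongs to
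$$\mathcal B=\{B\in C([0,1]):\ b_1\le B\le b_2\},\qquad 0<b_1<b_2.$$
\end{assumption}

The second one is needed only in Section \ref{sec:np}. It is \cite[Assumption 4]{HM} with bounded variation added.

\begin{assumption}\label{ass:kappa}
For some $0<\varepsilon<1/2$ and $\delta>0$, the law $\kappa$ has a density of bounded variation, which vanishes outside $[\varepsilon,1-\varepsilon]$ and is at least $\delta$ on this interval.
\end{assumption}

The letters $c,C$ denote positive constants that never depend on $B\in\mathcal B$, on $\mu$ or on the tree.

\subsubsection*{The trait at division}
Define the scale function, the speed density and the scale derivative by
$$S(x)=\int_0^x\exp\Big(-\int_0^y\frac{2r}{\sigma^2}\Big)dy,\qquad m=\frac{2}{\sigma^2S'},\qquad D=\frac1{S'}\frac d{dx}.$$
Then $S'$ is Lipschitz, and $S'$ and $m$ are bounded above and away from $0$. Let $\psi_+,\psi_-$ be the solutions of $(D\psi)'=Bm\psi$ with
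$$D\psi_+(0)=0,\quad D\psi_+(1)=1,\qquad D\psi_-(1)=0,\quad\psi_-(1)=1.$$
Set
$$G_B(x,y)=\psi_+(x\wedge y)\psi_-(x\vee y),\qquad \chi_y(z)=\big(S(z)-S(y)\big)_+.$$

\begin{prop}\label{prop:green}
Work under Assumption \ref{ass:basic}. Given $X_u=x$, the variable $Z_u$ has density
$$f_B(x,z)=G_B(x,z)B(z)m(z).$$
The functions $\psi_\pm$ are $C$-Lipschitz with values in $[c,C]$, and $\psi_+'(x)\ge cx$, $-\psi_-'(x)\ge c(1-x)$. For $B,B'\in\mathcal B$ and $x,y\in[0,1]$,
\begin{align}
G_B(x,y)-G_B(x,1)&=\int_0^1\chi_y(z)f_B(x,z)dz-\chi_y(x),\label{eq:tanaka}\\
G_{B'}(x,y)-G_B(x,y)&=-\int_0^1G_B(x,z)G_{B'}(z,y)(B'-B)(z)m(z)dz.\label{eq:resolvent}
\end{align}
The map $B\mapsto G_B$ is infinitely differentiable on the set of positive continuous functions, for the supremum norms.
\end{prop}

Only $r/\sigma^2$ and $B/\sigma^2$ enter $f_B$, so $B$ cannot be recovered if $\sigma$ is unknown.

\subsubsection*{The likelihood}
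List the elements of $\V$ generation by generation. Let $\mathcal F_u$ be generated by $X_\emptyset$ and the traits of the observed daughters of the mothers listed before $u$. Then $X_u$ is $\mathcal F_u$-measurable and, given $\mathcal F_u$, the variable $Y_u$ has density $p_B^{\tau(u)}(X_u,\cdot)$, where
\begin{equation}\label{eq:p}
p^\tau_B(x,y)=\E\big[\xi_\tau^{-1}f_B(x,y/\xi_\tau)\one_{\{y\le\xi_\tau\}}\big].
\end{equation}
All martingales below refer to this filtration. For $u\in\V_*$ we also observe $\theta_u$, which is independent of $(\mathcal F_u,Y_u)$ and has a law free of $B$. Up to an additive term free of $B$, the log-likelihood is therefore
\begin{equation}\label{eq:lik}
L(B)=\sum_{u\in\V}\log p_B^{\tau(u)}(X_u,Y_u).
\end{equation}
The density $q_B=(p^0_B+p^1_B)/2$ is also of the form \eqref{eq:p}, with $\kappa$ symmetrised.

\subsection{Convergence of empirical means}

For $j=0,1$, let $\mu_j$ be the law of the product of $\xi_j$ and an independent uniform variable on $[0,1]$. It has no atoms.

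\begin{prop}\label{prop:lln}
Work under Assumption \ref{ass:basic}. There is $\rho\in(0,1)$ such that $\mathcal P_j(x,\cdot)\ge(1-\rho)\mu_j$ for all $x$, $j$ and $B\in\mathcal B$. For every tree, all measurable $F_u:[0,1]\to[-1,1]$ and every integer $k\ge1$,
$$\mathrm{Var}\Big(\frac1N\sum_{u\in\V}F_u(X_u)\Big)\le\frac{3\cdot2^k}N+2\rho^{k/2-1}.$$
In particular, this variance tends to $0$ as $N\to\infty$.
\end{prop}

\section{Statistical estimation}\label{sec:stat}

\subsection{Identifiability}

\begin{thm}\label{thm:ident}
Work under Assumption \ref{ass:basic}. Let $p_B$ be any of $p_B^0,p_B^1,p_B^*,q_B$, and let $0\le x_1<x_2\le1$.
\begin{itemize}
\item[i)] If $p_B(x_i,\cdot)=p_{B'}(x_i,\cdot)$ a.e. for $i=1,2$, then $B=B'$.
\item[ii)] If $\beta\in C([0,1])$ and $\frac d{dt}\big|_{t=0}\,p_{B+t\beta}(x_i,\cdot)=0$ a.e. for $i=1,2$, then $\beta=0$.
\end{itemize}
\end{thm}

Part i) extends \cite[Proposition 16]{HM} from orderly families to all of $\mathcal B$. One starting point would not suffice. As in \cite{Klimmek}, for small $t$ the rate $B'=BG_B(x,\cdot)/(G_B(x,\cdot)+t)$ satisfies $G_{B'}(x,\cdot)=G_B(x,\cdot)+t$, hence $f_{B'}(x,\cdot)=f_B(x,\cdot)$.

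\subsection{Nonparametric estimation of the division rate}\label{sec:np}

Fix $y_0\in(0,1)$ and an integer $\bar s\ge1$. Put $h_0=\frac12\min(y_0,1-y_0)$ and $\eta=\min(y_0/2,1/16)$. Constants may now depend on $y_0$, $\bar s$ and $\kappa$.

\subsubsection*{Undoing the fragmentation}
Norms of functions of $Y_u$ are taken on the range of $Y_u$, which is $[0,1-\varepsilon]$ for $\tau\in\{0,1\}$ and $[0,1]$ for $\tau=*$. We write $\TV$ for total variation.

\begin{lem}\label{lem:deconv}
Work under Assumption \ref{ass:kappa} and let $\tau\in\{0,1\}$. Let $\chi$ be continuous and piecewise $C^1$ on $[0,1]$ and vanish on $[0,\eta]$. Let $\widetilde\chi$ be the left derivative of $z\mapsto z\chi(z)$. There is an explicit function $\chi^\sharp$, linear in $\chi$, such that
$$\E[\chi^\sharp(\xi_\tau z)]=\chi(z)\quad\text{for all }z\in[0,1],\qquad\|\chi^\sharp\|\le C\|\widetilde\chi\|,$$
where $\|\cdot\|$ is any one of $\|\cdot\|_\infty$, $\|\cdot\|_{L^2}$ and $\TV$.
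\end{lem}

For $\tau=*$ we set $\chi^\sharp=\chi$. In all cases $\chi^\sharp(Y_u)$ and $\chi(Z_u)$ have the same mean given $\mathcal F_u$.

\subsubsection*{Construction of the estimator}
Fix a type $\tau$, and let
$$I_0=[0,\tfrac18],\qquad I_1=[\tfrac18,\tfrac14],\qquad I_2=[\tfrac38,\tfrac12],\qquad\omega(z)=\big((z-\tfrac1{16})(\tfrac18-z)\big)_+.$$
We write $\langle F(X,Y)\rangle_j$ for the average of $F(X_u,Y_u)$ over the $u\in\V_\tau$ with $X_u\in I_j$. We first estimate the mean occupation density
$$\Gamma(y)=\langle G_B(X,y)\rangle_0.$$
For $y\in[\eta,1]$ and $j=1,2$, set
$$\widehat H(y)=\big\langle\chi_y^\sharp(Y)-\chi_y(X)\big\rangle_0,\qquad\widehat H_j=\langle\widehat H(X)\rangle_j,\qquad\widehat\omega_j=\langle\omega^\sharp(Y)\rangle_j,$$
and
\begin{equation}\label{eq:Gammahat}
\widehat\Gamma(y)=\widehat H(y)+\frac{\widehat\omega_2\widehat H_1-\widehat\omega_1\widehat H_2}{\widehat\omega_1-\widehat\omega_2}.
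\end{equation}
By \eqref{eq:tanaka}, the first term estimates $\Gamma(y)-\Gamma(1)$. The second one estimates the missing constant $\Gamma(1)$. For $\tau=*$, these formulae make sense for all $y\in[0,1]$.

We then fit a local polynomial to the ratio of divisions to exposure, as in hazard rate estimation \cite{NT}. For $0<h\le h_0$, let
$$e_h(z)=\Big(\big(\tfrac{z-y_0}h\big)^k\Big)_{0\le k<\bar s},\qquad K_h(z)=\frac1h\Big(1-\big(\tfrac{z-y_0}h\big)^2\Big)_+e_h(z),$$
seen as column vectors, and
$$\widehat A=\int K_h(z)e_h(z)^T\,\widehat\Gamma(z)m(z)dz,\qquad\widehat b=\langle K_h^\sharp(Y)\rangle_0.$$
Put $k_*=1$ and $k_0=k_1=3$. For a given $h$, we use a type $\tau$ that maximises $|\V_\tau|h^{k_\tau}$. The estimator $\widehat B_h$ is the first coordinate of $\widehat A^{-1}\widehat b$, projected onto $[b_1,b_2]$. If one of these operations is undefined, we set $\widehat B_h=b_1$.

To choose $h$ from the data we use Lepski's rule \cite{Lepski}. Let
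$$\nn(h)=N_2h+N_1h^3,\qquad v(h)=\big(\log N/\nn(h)\big)^{1/2},$$
and let $\mathcal G$ be the set of $h=2^{-k}h_0$, $k\ge0$, with $v(h)\le1/\log N$. Given $\lambda>0$, let $\widehat h$ be the largest $h\in\mathcal G$ such that $|\widehat B_h-\widehat B_{h'}|\le\lambda v(h')$ for all $h'\le h$ in $\mathcal G$.

\subsubsection*{Rates of convergence}
Let $\lfloor s\rfloor$ be the largest integer strictly below $s$. Let $\mathcal H^s(R)$ be the set of $B\in\mathcal B$ whose derivative of order $\lfloor s\rfloor$ is $(s-\lfloor s\rfloor)$-H\"older with constant $R$. With the convention $0^{-a}=\infty$, put
$$\rr_s(n_1,n_2)=\min\big\{n_2^{-s/(2s+1)},\ n_1^{-s/(2s+3)}\big\}.$$

\begin{thm}\label{thm:np}
Work under Assumptions \ref{ass:basic} and \ref{ass:kappa}. Let $0<s\le\bar s$ and $R>0$. There are $c,C,N_0$ such that the following holds for every tree with $N\ge N_0$.
\begin{itemize}
\item[i)] With $h_N=\rr_s(N_1,N_2)^{1/s}$,
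$$\sup_{B\in\mathcal H^s(R)}\E_B\big[(\widehat B_{h_N}-B(y_0))^2\big]^{1/2}\le C\,\rr_s(N_1,N_2).$$
\item[ii)] Every estimator $T$ based on $(X_u)_{u\in\U}$ satisfies
$$\sup_{B\in\mathcal H^s(R)}\E_B\big[(T-B(y_0))^2\big]^{1/2}\ge c\,\rr_s(N_1,N_2).$$
\item[iii)] For a large enough constant $\lambda$, which does not depend on $(s,R)$,
$$\sup_{B\in\mathcal H^s(R)}\E_B\big[(\widehat B_{\widehat h}-B(y_0))^2\big]^{1/2}\le C\,\rr_s\Big(\frac{N_1}{\log N},\frac{N_2}{\log N}\Big).$$
\end{itemize}
\end{thm}

We make three comments. {\bf 1)} On a full tree, $B$ is estimated as fast as a density on the line, and the estimator does not use $\kappa$. On a lineage one derivative is lost, as in other problems with multiplicative noise \cite{BG}. The pairs of sisters govern the rate as soon as $N_2\ge N_1^{(2s+1)/(2s+3)}$. {\bf 2)} No smoothness of $r$ or $\sigma$ is needed, however large $s$ is. {\bf 3)} The point $y_0$ may exceed $1-\varepsilon$, although no daughter is ever born with such a trait.

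The estimate of $\Gamma$ also gives the mean transition and its invariant density, with no smoothness assumption on $B$.

\begin{cor}\label{cor:q}
Work under Assumptions \ref{ass:basic} and \ref{ass:kappa}. There are estimators $\widehat q,\widehat\nu$ such that, for every $y_1\in(0,1)$ and every tree with $N\ge3$ and $N_2\ge1$,
$$\sup_{B\in\mathcal B}\E_B\Big[\sup_{x\in[0,1],\,y\ge y_1}\big(|\widehat q-q_B|(x,y)+|\widehat\nu-\nu_B|(y)\big)^2\Big]^{1/2}\le C(y_1)\frac{(\log N)^{3/2}}{\sqrt{N_2}}.$$
\end{cor}

On a full tree, this is faster by a power of $N$ than the rates in \cite[Theorem 12]{HM}. The two statements are not nested: that theorem does not use the knowledge of $(r,\sigma,\kappa)$ and allows an unbounded trait.

\subsection{Parametric estimation of the division rate}

We now drop Assumption \ref{ass:kappa}. Equal mitosis $\kappa=\delta_{1/2}$, for instance, is allowed.

\begin{assumption}\label{ass:param}
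The set $\Theta\subset\R^d$ is compact, and $a\mapsto B_a$ is continuous and one-to-one from $\Theta$ into $(\mathcal B,\|\cdot\|_\infty)$. The true value $\vartheta$ is interior to $\Theta$. The map is twice continuously differentiable near $\vartheta$, and the functions $\partial_1B_\vartheta,\dots,\partial_dB_\vartheta$ are linearly independent.
\end{assumption}

For a one-to-one parametrisation, this follows from \cite[Assumptions 17, 19 and 20]{HM}. It also covers, for example, positive polynomial rates with $d$ unknown coefficients.

Let $(\U_n)$ be any sequence of trees with $|\U_n|\to\infty$. We omit the index $n$ from $\V,N,N_1,N_2$. Write $p_a^\tau=p^\tau_{B_a}$ and $L_n(a)=L(B_a)$, and let $\widehat\vartheta_n$ maximise $L_n$ over $\Theta$. Define
$$\dot l^\tau=\nabla_a\log p^\tau_a\big|_{a=\vartheta},\qquad i^\tau(x)=\int\big(\dot l^\tau(\dot l^\tau)^Tp^\tau_\vartheta\big)(x,y)dy,\qquad J_n=\sum_{u\in\V}\E_\vartheta\big[i^{\tau(u)}(X_u)\big].$$
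Thus $J_n$ is the Fisher information of the whole sample. With $\nu=\nu_{B_\vartheta}$, let also $\Psi=\int i^0\nu$ and $\Phi=\int i^*\nu$.

\begin{thm}\label{thm:mle}
Work under Assumptions \ref{ass:basic} and \ref{ass:param}.
\begin{itemize}
\item[i)] For $N\ge2$, the eigenvalues of $J_n/N$ lie in a fixed compact subset of $(0,\infty)$.
\item[ii)] Under $\PP_\vartheta$, the vector $\zeta_n=J_n^{-1/2}\nabla L_n(\vartheta)$ converges in law to $\mathcal N(0,\mathrm{Id})$. For every bounded sequence $(t_n)$ in $\R^d$,
$$L_n(\vartheta+J_n^{-1/2}t_n)-L_n(\vartheta)=t_n^T\zeta_n-\tfrac12|t_n|^2+o_{\PP}(1).$$
\item[iii)] We have $J_n^{1/2}(\widehat\vartheta_n-\vartheta)=\zeta_n+o_\PP(1)$. In particular
$$J_n^{1/2}(\widehat\vartheta_n-\vartheta)\longrightarrow\mathcal N(0,\mathrm{Id})\quad\text{in law},$$
and $\widehat\vartheta_n$ is regular and attains the bound of H\'ajek's convolution theorem.
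\item[iv)] If $\kappa$ is symmetric about $1/2$, then $\Psi$ and $\Phi$ are positive definite and $J_n=N_1\Psi+N_2\Phi+o(N)$.
\end{itemize}
\end{thm}

We again make three comments. {\bf 1)} Linear independence of the $\partial_kB_\vartheta$ is clearly necessary for i). So it is exactly the condition under which the information is nonsingular. {\bf 2)} For symmetric $\kappa$, which amounts to labelling the daughters at random, $\Psi$ is the information matrix of \cite{HM}. On a lineage we then recover the conclusion of \cite[Theorem 22]{HM}. The stationary start used there is the case $\mu=\nu$. {\bf 3)} On a full tree, with symmetric $\kappa$, the limiting covariance of $|\U_n|^{1/2}(\widehat\vartheta_n-\vartheta)$ is $2\Phi^{-1}$. The use of $X_{u0}+X_{u1}$ in this case is suggested in \cite[Section 3.2]{HM}, without a limit theorem.

The contrast of \cite{HM} treats sisters as conditionally independent, although they share the same $Z_u$. For symmetric $\kappa$, put
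$$\Xi=\int\E_\vartheta\big[\dot l^0(x,X_{u0})\,\dot l^0(x,X_{u1})^T\,\big|\,X_u=x\big]\nu(x)dx.$$

\begin{prop}\label{prop:contrast}
Work under Assumptions \ref{ass:basic} and \ref{ass:param}, with $\kappa$ symmetric and $2N_2/|\U_n|\to w$. If $\widetilde\vartheta_n$ maximises $a\mapsto\prod_{u\in\U_n\setminus\{\emptyset\}}q_{B_a}(X_{u^-},X_u)$, then
$$|\U_n|^{1/2}(\widetilde\vartheta_n-\vartheta)\longrightarrow\mathcal N\big(0,\Psi^{-1}(\Psi+w\,\Xi)\Psi^{-1}\big)\quad\text{in law}.$$
If $d=1$ and $\kappa$ is uniform on $[\varepsilon,1-\varepsilon]$, then $\Xi/\Psi\to1$ as $\varepsilon\to1/2$.
\end{prop}

On a full tree $w=1$, so the variance can be almost twice the value $\Psi^{-1}$ stated in \cite[Theorem 22]{HM}. This occurs under the hypotheses of that theorem, for instance with small constant rates (see Section \ref{sec:proofcontrast}).

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:green}}

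We have
$$\psi_-(x)=1+\int_x^1(S(z)-S(x))(Bm\psi_-)(z)dz,\qquad -D\psi_-(x)=\int_x^1Bm\psi_-.$$
Gronwall's lemma gives $1\le\psi_-\le C$, and the bounds on $\psi_-'$ follow. The same argument applies to the solution $\psi_0$ with $\psi_0(0)=1$ and $D\psi_0(0)=0$, and $\psi_+=\psi_0/D\psi_0(1)$. The Wronskian $\psi_-D\psi_+-\psi_+D\psi_-$ is constant, and equals $1$ at $x=1$.

We use the classical description of a killed scalar diffusion \cite[Chapter II, Nos.~10--11]{BS}. For bounded $g$,
$$\mathcal R_Bg(x):=\E\Big[\int_0^\infty g(\phi_x(t))e^{-\int_0^tB(\phi_x(t'))dt'}dt\Big]=\int_0^1G_B(x,z)g(z)m(z)dz,$$
and this is the unique solution $F$ of $BF-m^{-1}(DF)'=g$ with $DF(0)=DF(1)=0$. The conditional mean of $g(Z_u)$ is $\mathcal R_B(Bg)(x)$, which gives $f_B$. Uniqueness gives $\mathcal R_{B'}=\mathcal R_B-\mathcal R_B(B'-B)\mathcal R_{B'}$, which is \eqref{eq:resolvent}. Iterating \eqref{eq:resolvent} expands $G_{B+\beta}$ as a power series in $\beta$, which converges uniformly for small $\|\beta\|_\infty$. This proves smoothness.

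Finally, $z\mapsto D_zG_B(x,z)$ has derivative $f_B(x,z)$ away from $x$, jumps by $-1$ at $x$, and vanishes at $1$. Hence
$$D_zG_B(x,z)=\one_{\{z<x\}}-\int_z^1f_B(x,z')dz'.$$
Integrating against $S'(z)dz$ over $[y,1]$ yields \eqref{eq:tanaka}. \qed

\subsection{Proof of Proposition \ref{prop:lln}}

The minorisation follows from $f_B\ge c$. Each $\mathcal P_j$ therefore contracts the oscillation of functions by the factor $\rho$.

Let $u,v$ be at graph distance more than $k$. One of them, say $u$, lies more than $k/2$ generations below their last common ancestor. Let $u'$ be the daughter of this ancestor on the way to $u$. Given $X_{u'}$, the variables $X_u$ and $X_v$ are independent, and $\E[F_u(X_u)\,|\,X_{u'}]$ has oscillation at most $2\rho^{k/2-1}$. This bounds the covariance of $F_u(X_u)$ and $F_v(X_v)$. Each cell has at most $3\cdot2^k$ cells within distance $k$, and the corresponding covariances are at most $1$. \qed

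\subsection{Proof of Theorem \ref{thm:ident}}

Let $\xi$ be the factor associated with $p_B$ in \eqref{eq:p}. For every integer $k\ge0$,
$$\int y^kp_B(x,y)dy=\E[\xi^k]\int z^kf_B(x,z)dz,\qquad\E[\xi^k]>0,$$
and the same holds for derivatives in $B$. Polynomials are dense in $C([0,1])$, so we may assume that $p_B=f_B$.

In case i), put $\beta=B'-B$. By \eqref{eq:tanaka}, the function $G_{B'}(x_i,\cdot)-G_B(x_i,\cdot)$ is a constant $c_i$. The equality $G_{B'}(x_i,\cdot)B'=G_B(x_i,\cdot)B$ then reads
\begin{equation}\label{eq:prop}
G_B(x_i,y)\beta(y)=-c_iB'(y),\qquad y\in[0,1],\quad i=1,2.
\end{equation}
In case ii), differentiating \eqref{eq:tanaka} shows that the derivative of $G_B(x_i,\cdot)$ in the direction $\beta$ is a constant $c_i$. The product rule gives \eqref{eq:prop} again, with $B'=B$.

Suppose that $\beta\ne0$. Then \eqref{eq:prop} shows that $c_1c_2\neq0$, that $\beta$ never vanishes, and that $G_B(x_1,\cdot)/G_B(x_2,\cdot)$ is constant. But on $[x_1,x_2]$ this ratio is a positive multiple of $\psi_-/\psi_+$, which is strictly decreasing. \qed

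\subsection{Proof of Theorem \ref{thm:np}}

\subsubsection*{Preparations}
Fix a type $\tau$. Put $M=|\V_\tau|$, $\Delta=(\log N/M)^{1/2}$ and $\Pi g(x)=\int g(y)p^\tau_B(x,y)dy$. Let $M_j$ be the number of $u\in\V_\tau$ with $X_u\in I_j$. Under Assumption \ref{ass:kappa}, formula \eqref{eq:p} gives
\begin{equation}\label{eq:pbounds}
c\,\PP(\xi_\tau\ge y)\le p_B^\tau(x,y)\le C.
\end{equation}

\begin{lem}\label{lem:event}
There is $c_0>0$ such that, if $N\ge3$ and $\Delta\le c_0$, the following holds on an event $\Omega_\tau$ of probability at least $1-C/N$.
\begin{itemize}
\item[(a)] $M_j\ge cM$ for $j=0,1,2$.
\item[(b)] $|\langle g(Y)-\Pi g(X)\rangle_j|\le C\Delta\,\TV(g)$ for $j=0,1,2$ and all $g$ of bounded variation.
\item[(c)] $|\widehat\Gamma-\Gamma|\le C\Delta$ on $[\eta,1]$, and on $[0,1]$ if $\tau=*$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose at least $(M-1)/2$ cells of $\V_\tau\setminus\{\emptyset\}$ with distinct mothers, and list them in the order of their mothers. By \eqref{eq:pbounds}, each such $u$ satisfies $\PP(X_u\in I_j\,|\,\mathcal F_{u^-})\ge c$. By Azuma's inequality, (a) fails with probability at most $3e^{-cM}$. This is at most $3/N$ for small $c_0$.

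(b) Let $g_t=\one_{[0,t]}$. The sum
$$\sum_{u\in\V_\tau}\one_{I_j}(X_u)\big(g_t(Y_u)-\Pi g_t(X_u)\big)$$
is a martingale with increments bounded by $1$. By Azuma's inequality, its modulus exceeds $\sqrt6M\Delta$ with probability at most $2N^{-3}$. Take a union bound over $j$ and $t\in\{0,1/N,\dots,1\}$. Since $g_t$ increases with $t$ and $p_B^\tau\le C$, passing to all $t$ costs at most $CM/N\le CM\Delta$. With (a), this proves (b) for the indicators of all closed half-lines, and of all open ones by taking limits. Up to a constant, a function $g$ of bounded variation is a mixture of such indicators by a signed measure of mass at most $\TV(g)$. This gives (b).

(c) Put $\gamma=\Gamma(1)$ and $H=\Gamma-\gamma$. By \eqref{eq:tanaka} and Lemma \ref{lem:deconv},
$$H(y)=\langle\Pi\chi_y^\sharp(X)-\chi_y(X)\rangle_0.$$
We have $\widetilde\chi_y(z)=\chi_y(z)+zS'(z)\one_{\{z>y\}}$ and $S'$ is Lipschitz. Hence $\TV(\chi_y^\sharp)\le C$ for all $y$ in the stated range, and (b) gives $|\widehat H-H|\le C\Delta$ there. With $H_j=\langle H(X)\rangle_j$ and $\omega_j=\langle\Pi\omega^\sharp(X)\rangle_j$, we deduce from this and (b) that
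$$|\widehat H_j-H_j|+|\widehat\omega_j-\omega_j|\le C\Delta,\qquad j=1,2.$$

We now use the product form of $G_B$. Let $x\ge1/8$. Since $I_0$ and the support of $\omega$ lie to the left of $x$, and $\psi_-(1)=1$,
$$H(x)=\gamma\big(\psi_-(x)-1\big),\qquad\Pi\omega^\sharp(x)=a_B\,\psi_-(x),\qquad a_B=\int\omega\psi_+Bm\in[c,C].$$
Writing $\bar\psi_j=\langle\psi_-(X)\rangle_j$, we get $H_j=\gamma(\bar\psi_j-1)$ and $\omega_j=a_B\bar\psi_j$. Therefore
$$\omega_2H_1-\omega_1H_2=\gamma(\omega_1-\omega_2),\qquad\omega_1-\omega_2\ge a_B\big(\psi_-(\tfrac14)-\psi_-(\tfrac38)\big)\ge c.$$
All these quantities are bounded. For small $c_0$, the fraction in \eqref{eq:Gammahat} is thus within $C\Delta$ of $\gamma$.
\end{proof}

\subsubsection*{Completion of the proof: upper bounds}

\step1 Let $h\le h_0$, let $\tau$ be the type selected for $h$, and put $k=k_\tau$. Then
\begin{equation}\label{eq:Mh}
Mh^{k}\ge\nn(h)/3,\qquad\Delta^2\le3h\,v(h)^2.
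\end{equation}
Assume that $\Delta\le c_0$ and work on $\Omega_\tau$. Define
$$A=\int K_he_h^T\,\Gamma m,\qquad b=\int K_h\,\Gamma Bm=\langle\Pi K_h^\sharp(X)\rangle_0.$$
Since $c\le\Gamma m\le C$, the substitution $z=y_0+ht$ shows that $A\ge c\,\mathrm{Id}$ and $|b|\le C$. By Taylor's formula, on the support of $K_h$ we have $|B-e_h^T\beta|\le Rh^s$ for a vector $\beta$ whose first coordinate is $B(y_0)$. Hence $|A^{-1}b-\beta|\le CRh^s$.

Lemma \ref{lem:event}(c) gives $\|\widehat A-A\|\le C\Delta$. After decreasing $c_0$, the matrix $\widehat A$ is invertible and $\|\widehat A^{-1}-A^{-1}\|\le C\Delta$. Moreover $\widehat b-b=(M/M_0)\mathcal M_h$, where
$$\mathcal M_h=\frac1M\sum_{u\in\V_\tau}\one_{I_0}(X_u)\big(K_h^\sharp(Y_u)-\Pi K_h^\sharp(X_u)\big).$$
It follows that on $\Omega_\tau$
\begin{equation}\label{eq:basic}
|\widehat B_h-B(y_0)|\le C\big(Rh^s+\Delta+|\mathcal M_h|\big),
\end{equation}
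with $C$ independent of $(s,R)$.

\step2 We have $\|K_h\|_\infty+\|K_h\|_{L^2}^2\le Ch^{-1}$ and $\|\widetilde K_h\|_\infty+\|\widetilde K_h\|_{L^2}^2\le Ch^{-3}$. By Lemma \ref{lem:deconv} and \eqref{eq:pbounds}, the increments of the martingale $M\mathcal M_h$ and their conditional variances are all bounded by $Ch^{-k}$. By \eqref{eq:Mh}, $\E|\mathcal M_h|^2\le C/\nn(h)$.

Take $h=h_N$. Then
\begin{equation}\label{eq:hN}
1\le h^{2s}\nn(h)\le2,\qquad h\le(N/2)^{-1/(2s+3)},\qquad h^{2s}\ge1/N.
\end{equation}
For large $N$ we thus have $h\le h_0$ and $\Delta^2\le3h^{2s+1}\log N\le h^{2s}\le c_0^2$. Outside $\Omega_\tau$ the error is at most $b_2$. By \eqref{eq:basic}, the quadratic risk is at most $C(h^{2s}+1/N)\le Ch^{2s}$. This proves i).

\step3 For large $N$, every $h\in\mathcal G$ satisfies $\Delta\le\sqrt3\,v(h)\le c_0$, and $|\mathcal G|\le C\log N$. By Step 2 and Freedman's martingale version of Bernstein's inequality \cite{Freedman}, with probability at least $1-CN^{-2}$,
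$$|\mathcal M_h|\le C\Big(\sqrt{\frac{\log N}{Mh^k}}+\frac{\log N}{Mh^k}\Big)\le Cv(h).$$
So, with probability at least $1-C/N$,
$$|\widehat B_h-B(y_0)|\le C_1\big(Rh^s+v(h)\big)\quad\text{for all }h\in\mathcal G,$$
where $C_1$ does not depend on $(s,R)$. Take $\lambda\ge4C_1$.

Let $h^\circ$ be the largest $2^{-k}h_0$ with $Rh^s\le v(h)$. For large $N$, it is within a factor $2$ of the solution of $Rh^s=v(h)$. Hence $v(h^\circ)\le C\rr_s(N_1/\log N,N_2/\log N)$, and $h^\circ\in\mathcal G$. On the event above, the error of $\widehat B_{h'}$ is at most $2C_1v(h')$ for every $h'\le h^\circ$ in $\mathcal G$. As $v$ decreases, this implies $\widehat h\ge h^\circ$, and then
$$|\widehat B_{\widehat h}-B(y_0)|\le|\widehat B_{\widehat h}-\widehat B_{h^\circ}|+|\widehat B_{h^\circ}-B(y_0)|\le(\lambda+2C_1)v(h^\circ).$$
The complementary event adds $C/N\le Cv(h^\circ)^2$ to the quadratic risk. This proves iii).

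\subsubsection*{Completion of the proof: lower bound}

\step4 Let $h=h_N$. Let $F\ge0$ be smooth, supported in $[-1/4,1/4]$, with $F(0)=1$. Put
$$F_h(z)=F\Big(\frac{z-y_0}h\Big)-\gamma_hF\Big(\frac{z-y_0}h-\frac12\Big),$$
where $\gamma_h\in[c,C]$ is chosen so that $\int F_hm=0$. Take $B_0=(b_1+b_2)/2$ and $B_1=B_0+\alpha h^sF_h$. For a small constant $\alpha$, both belong to $\mathcal H^s(R)$, and $B_1(y_0)-B_0(y_0)=\alpha h^s$. We index $G,f,p^\tau$ by $0$ and $1$ accordingly.

The function $\Lambda(z)=\int_0^z(B_1-B_0)m$ is supported in $[y_0-h,y_0+h]$, with $|\Lambda'|\le C\alpha h^s$ and $|\Lambda|\le C\alpha h^{s+1}$. An integration by parts in \eqref{eq:resolvent} gives $|G_1-G_0|\le C\alpha h^{s+2}$. Therefore
\begin{equation}\label{eq:df}
f_1(x,z)-f_0(x,z)=G_0(x,z)\Lambda'(z)+E(x,z),\qquad|E|\le C\alpha h^{s+2}f_0.
\end{equation}
Since $p^*_0=f_0\ge c$, we obtain $\int(p^*_1-p^*_0)^2/p_0^*\,dy\le C\alpha^2h^{2s+1}$ for every $x$.

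\step5 Let $\tau\in\{0,1\}$, and let $\kappa_\tau$ be the density of $\xi_\tau$. By \eqref{eq:p} and \eqref{eq:df}, the difference $(p_1^\tau-p_0^\tau)(x,y)$ is the sum of a term bounded by $C\alpha h^{s+2}p_0^\tau(x,y)$ and of
$$I(y)=\int\kappa_\tau(y/z)g(z)\Lambda'(z)dz,\qquad g(z)=G_0(x,z)/z.$$
The function $g$ is bounded and Lipschitz on $[y_0/2,1]$. Writing $g\Lambda'=(g\Lambda)'-g'\Lambda$ and integrating by parts,
$$I(y)=\int(g\Lambda)(y/t)\,d\kappa_\tau(t)-\int\kappa_\tau(y/z)(g'\Lambda)(z)dz,$$
where the finite measure $d\kappa_\tau$ is the derivative of $\kappa_\tau$ on $\R$. By Minkowski's inequality, $\|I\|_{L^2}\le C\|\Lambda\|_{L^2}\le C\alpha h^{s+3/2}$. Also, $I(y)=0$ for $y>(1-\varepsilon)(y_0+h_0)$, while $p_0^\tau(x,y)\ge c$ for the other values of $y$, by \eqref{eq:pbounds} and $y_0+h_0<1$. Hence $\int(p_1^\tau-p_0^\tau)^2/p_0^\tau\,dy\le C\alpha^2h^{2s+3}$ for every $x$.

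\step6 Kullback--Leibler divergences are bounded by $\chi^2$ divergences. By the chain rule, \eqref{eq:lik} and \eqref{eq:hN}, the divergence between the laws of the data under $B_1$ and $B_0$ is at most
$$C\alpha^2\big(N_2h^{2s+1}+N_1h^{2s+3}\big)\le2C\alpha^2.$$
When two laws are at bounded divergence, the larger error probability of any test between them is bounded below \cite[Theorem 2.2]{Tsybakov}. So any estimator errs by at least $\alpha h^s/2$ with probability at least $c$ under $B_0$ or under $B_1$. This proves ii). \qed

\subsection{Proof of Corollary \ref{cor:q}}

Take $\tau=*$. Our estimators will be $q_{\widetilde B}$ and $\nu_{\widetilde B}$ for some $\widetilde B\in\mathcal B$, so they are bounded by \eqref{eq:pbounds}. It therefore suffices to bound the error by $C\Delta\log N$ on $\Omega_*$ when $\Delta\le c_0$.

Let $\Lambda_B(t)=\int_0^tBm$, and consider the Nelson--Aalen type estimator
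$$\widehat\Lambda(t)=\big\langle\one_{\{Y\le t\}}/\widehat\Gamma(Y)\big\rangle_0.$$
By Lemma \ref{lem:event}(c), replacing $\widehat\Gamma$ by $\Gamma$ changes it by at most $C\Delta$. The function $g=\one_{[0,t]}/\Gamma$ satisfies $\TV(g)\le C$ and $\langle\Pi g(X)\rangle_0=\Lambda_B(t)$. Lemma \ref{lem:event}(b) holds for all $g$ simultaneously, so $\|\widehat\Lambda-\Lambda_B\|_\infty\le C\Delta$.

Let $\widetilde B$ be the first element of a fixed dense sequence in $\mathcal B$ that minimises $\|\Lambda_{B'}-\widehat\Lambda\|_\infty$ over $B'\in\mathcal B$ up to $\Delta$ (and $\widetilde B=b_1$ if $\widehat\Lambda$ is undefined). Then $\|\Lambda_{\widetilde B}-\Lambda_B\|_\infty\le C\Delta$. Integrating by parts,
$$\Big|\int g\,(\widetilde B-B)m\Big|\le C\Delta\big(\|g\|_\infty+\TV(g)\big).$$
Applied in \eqref{eq:resolvent}, this gives $\|G_{\widetilde B}-G_B\|_\infty\le C\Delta$. Applied next to $g(z)=\kappa_j(y/z)z^{-1}G_B(x,z)$, $j=0,1$, which vanishes for $z<y$, it gives
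$$|q_{\widetilde B}-q_B|(x,y)\le C\min(1,\Delta/y).$$
In particular $\sup_x\int|q_{\widetilde B}-q_B|(x,y)dy\le C\Delta\log N$. Finally,
$$\nu_{\widetilde B}-\nu_B=\nu_{\widetilde B}(\mathcal Q_{\widetilde B}-\mathcal Q_B)+(\nu_{\widetilde B}-\nu_B)\mathcal Q_B.$$
By Proposition \ref{prop:lln}, $\mathcal Q_B$ contracts signed measures of zero mass by the factor $\rho$, so $\|\nu_{\widetilde B}-\nu_B\|_{L^1}\le C\Delta\log N$. Evaluating the same identity at $y\ge y_1$ and using $q_B\le C$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:mle}}

\subsubsection*{Preparations}
The density $p_a^\tau$ may vanish or be unbounded, but it does so through a factor that is free of $a$. Let
$$\bar p^\tau(y)=\E\big[\xi_\tau^{-1}m(y/\xi_\tau)\one_{\{y\le\xi_\tau\}}\big],$$
which is integrable. By \eqref{eq:p}, wherever $0<\bar p^\tau(y)<\infty$ there is a probability measure $\varpi_y^\tau$, independent of $a$ and $x$, such that
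\begin{equation}\label{eq:factor}
p_a^\tau(x,y)=\bar p^\tau(y)\int G_{B_a}(x,z)B_a(z)\,\varpi^\tau_y(dz).
\end{equation}
The observations fall in this set almost surely. On it, Proposition \ref{prop:green} shows that $l_a^\tau=\log(p_a^\tau/\bar p^\tau)$ is bounded. It also shows that $a\mapsto l_a^\tau$ is continuous on $\Theta$, and twice continuously differentiable near $\vartheta$, for the supremum norm. We may thus differentiate $\int p_a^\tau dy=1$ twice. At $a=\vartheta$ this gives
$$\int\dot l^\tau p^\tau_\vartheta\,dy=0,\qquad\int\nabla^2l^\tau_\vartheta\,p_\vartheta^\tau\,dy=-i^\tau(x).$$

We record two consequences of Proposition \ref{prop:lln}. For bounded functions $g^\tau$, subtracting conditional means leaves a martingale with bounded increments, so
\begin{equation}\label{eq:lln}
\sum_{u\in\V}g^{\tau(u)}(X_u,Y_u)=\sum_{u\in\V}\E_\vartheta\big[g^{\tau(u)}(X_u,Y_u)\big]+o_\PP(N).
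\end{equation}
For nonnegative functions $F^\tau$,
\begin{equation}\label{eq:minor}
\sum_{u\in\V}\E_\vartheta\big[F^{\tau(u)}(X_u)\big]\ge(1-\rho)(N-1)\min_{\tau,j}\int F^\tau d\mu_j.
\end{equation}

\subsubsection*{Completion of the proof}

\step1 Let $t\in\R^d\setminus\{0\}$. Then $\beta=t^T\nabla B_\vartheta\ne0$. If $t^Ti^\tau(x)t=0$, the derivative of $p_B^\tau(x,\cdot)$ at $B_\vartheta$ in the direction $\beta$ vanishes. By Theorem \ref{thm:ident} ii), this happens for at most one $x$. Hence the integral of $i^\tau$ against any atomless probability measure is positive definite. This applies to $\mu_0$, $\mu_1$ and $\nu$. Part i) follows from \eqref{eq:minor} and the boundedness of $i^\tau$.

\step2 Let $\mathcal K_a^\tau(x)=\int(l^\tau_\vartheta-l_a^\tau)p^\tau_\vartheta\,dy\ge0$. By \eqref{eq:lln}, for each $a$,
$$\frac{L_n(a)-L_n(\vartheta)}N=-\frac1N\sum_{u\in\V}\E_\vartheta\big[\mathcal K_a^{\tau(u)}(X_u)\big]+o_\PP(1).$$
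The left-hand side and the normalised sum have a deterministic modulus of continuity in $a$ that does not depend on $n$. As $\Theta$ is compact, the remainder is uniform in $a$. For $a\ne\vartheta$, Theorem \ref{thm:ident} i) shows that $\mathcal K_a^\tau$ vanishes at one point at most. So the continuous function $a\mapsto\min_{\tau,j}\int\mathcal K_a^\tau d\mu_j$ is bounded away from $0$ outside any neighbourhood of $\vartheta$. With \eqref{eq:minor}, this gives $\widehat\vartheta_n\to\vartheta$ in probability.

\step3 The score $\nabla L_n(\vartheta)$ is a martingale with bounded increments. By \eqref{eq:lln}, its bracket is $\sum_ui^{\tau(u)}(X_u)=J_n+o_\PP(N)$. By i), the increments of $\zeta_n$ are $O(N^{-1/2})$ and its bracket tends to $\mathrm{Id}$ in probability. The martingale central limit theorem \cite[Corollary 3.1]{HH} gives $\zeta_n\to\mathcal N(0,\mathrm{Id})$.

By \eqref{eq:lln} and the continuity of $a\mapsto\nabla^2l_a^\tau$, we have $-\nabla^2L_n(a)=J_n+o_\PP(N)$, uniformly over any sequence of balls shrinking to $\vartheta$. Taylor's formula gives ii). With probability tending to $1$, the point $\widehat\vartheta_n$ is interior, and
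$$0=\nabla L_n(\widehat\vartheta_n)=\nabla L_n(\vartheta)-\big(J_n+o_\PP(N)\big)(\widehat\vartheta_n-\vartheta).$$
This is the expansion in iii). By ii) and Le Cam's third lemma, $J_n^{1/2}(\widehat\vartheta_n-\vartheta)-t\to\mathcal N(0,\mathrm{Id})$ under the parameter $\vartheta+J_n^{-1/2}t$, for every $t$. So $\widehat\vartheta_n$ is regular. Under ii), the limit law of any regular estimator is a convolution of $\mathcal N(0,\mathrm{Id})$ with another law \cite[Chapter II]{IH}, so $\widehat\vartheta_n$ is efficient.

\step4 If $\kappa$ is symmetric, then $\mathcal P_0=\mathcal P_1=\mathcal Q$ and $i^0=i^1$. The law of $X_u$ is within $\rho^{|u|}$ of $\nu$ in total variation, and $\sum_{u\in\V}\rho^{|u|}\le2^k+N\rho^k$ for every $k$. This sum is therefore $o(N)$, and iv) follows. \qed

\subsection{Proof of Proposition \ref{prop:contrast}}\label{sec:proofcontrast}

Group the terms of the log-contrast by mother. Each observed daughter has conditional density $q_{B_\vartheta}=p_\vartheta^0$, so Step 2 above applies and $\widetilde\vartheta_n$ is consistent. The gradient at $\vartheta$ is a martingale with bounded increments $\sum_{j:\,uj\in\U_n}\dot l^0(X_u,X_{uj})$. As in Steps 3 and 4, its bracket is $(N_1+2N_2)\Psi+2N_2\Xi+o_\PP(N)$, and the Hessian near $\vartheta$ is $-(N_1+2N_2)\Psi+o_\PP(N)$. Since $|\U_n|=N_1+2N_2+1$, the Taylor expansion of Step 3 gives the stated limit.

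Now let $d=1$ and let $\kappa$ be uniform on $[\varepsilon,1-\varepsilon]$. The function $\dot l^*=\partial_a\log(G_{B_a}B_a)|_{a=\vartheta}$ is uniformly continuous on $[0,1]^2$ and does not depend on $\varepsilon$. By \eqref{eq:factor}, $\dot l^0(x,y)$ is an average of $\dot l^*(x,z)$ over $z\in[y/(1-\varepsilon),y/\varepsilon]\cap[0,1]$. Hence $\dot l^0(X_u,X_{uj})-\dot l^*(X_u,Z_u)\to0$ uniformly as $\varepsilon\to1/2$, and both $\Psi-\Phi$ and $\Xi-\Phi$ tend to $0$. Moreover $\nu(y)\ge c\,\PP(\theta\ge y)\ge c/2$ on $[0,1/2]$, with $c$ independent of $\varepsilon$. So $\Phi\ge\frac c2\int_0^{1/2}i^*>0$ stays away from $0$, and $\Xi/\Psi\to1$. \qed

\smallskip
The constant rates $B_a\equiv a$ form an orderly family. As $a\to0$, the functions $\psi_-$ and $\psi_0$ tend to $1$, so $f_{B_a}(x,\cdot)\to m/\int m$ uniformly in $x$. If $\Theta$ is a small enough interval near $0$, the chain $\mathcal Q$ therefore contracts at a rate below $1/2$, for every $\varepsilon$. This is the example announced after Proposition \ref{prop:contrast}.

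\section{Appendix}

\subsection{Proof of Lemma \ref{lem:deconv}}

Put $\bar\theta=1-\varepsilon$. Let $\circledast$ denote the convolution of measures on the multiplicative group $(0,\infty)$. The density $\kappa_\tau$ of $\xi_\tau$ has bounded variation and jumps down by at least $\delta$ at $\bar\theta$. So the finite measure $\varsigma(dt)=-t\,d\kappa_\tau(t)$ on $[\varepsilon,\bar\theta]$ has an atom $\varsigma_0>0$ at $\bar\theta$. We can write
$$\varsigma=\varsigma_0\,\delta_{\bar\theta}\circledast(\delta_1-\varrho),$$
where $\varrho$ is a finite signed measure on $[\varepsilon/\bar\theta,1)$. The norm $\|\varrho\|_k=\int t^k|\varrho|(dt)$ is submultiplicative, and by dominated convergence $\|\varrho\|_k<1$ for some $k>0$. The series
$$\pi=\varsigma_0^{-1}\,\delta_{1/\bar\theta}\circledast\sum_{j\ge0}\varrho^{\circledast j}$$
converges in this norm. It defines a measure on $(0,1/\bar\theta]$ with $\varsigma\circledast\pi=\delta_1$ and $|\pi|([\eta,1/\bar\theta])\le\eta^{-k}\|\pi\|_k<\infty$. Set
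$$\chi^\sharp(y)=\int\widetilde\chi(ty)\,\pi(dt),\qquad0\le y\le\bar\theta.$$
Since $\widetilde\chi$ vanishes on $[0,\eta]$, only $t\in[\eta,1/\bar\theta]$ contributes. The three norm bounds follow from Minkowski's inequality.

By Fubini's theorem, $\int\chi^\sharp(tz)\varsigma(dt)=\widetilde\chi(z)$ on $[0,1]$. Since $\kappa_\tau(t)=-d\kappa_\tau((t,\infty))$ for almost every $t$,
$$z\,\E[\chi^\sharp(\xi_\tau z)]=-\int d\kappa_\tau(t)\int_0^{tz}\chi^\sharp(y)dy=\int_0^z\!\!\int\chi^\sharp(tz')\varsigma(dt)\,dz'=z\chi(z).$$
This proves the identity for $z>0$, and both sides vanish at $z=0$. \qed

\smallskip
When $\kappa$ is uniform, the series reduces to the finite sum
$$\chi^\sharp(y)=\frac{1-2\varepsilon}{1-\varepsilon}\sum_{j\ge0}\Big(\frac\varepsilon{1-\varepsilon}\Big)^j\,\widetilde\chi\Big(\frac{\varepsilon^j\,y}{(1-\varepsilon)^{j+1}}\Big).$$

\end{document}
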